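\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=160mm,totalheight=240mm]{geometry}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{main-theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{que}[theo]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newtheorem*{conjecture*}{Conjecture}

\title{\Large On the Renormalization Core and a Conjecture of Lim}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The renormalization core of an infinitely renormalizable unicritical polynomial is the intersection of the orbits of its little Julia sets. It contains the postcritical set, and Lim conjectured that the two sets always coincide. We disprove this conjecture. Every neighborhood of a boundary point of the Mandelbrot set contains uncountably many infinitely renormalizable parameters whose postcritical set is nowhere dense in the core. For these parameters the critical component of the core is a non-degenerate continuum, while a sequence of iterates converges to the identity uniformly on the postcritical set. The main step compares two perturbations of a parabolic polynomial, one with a fixed Siegel disk and one with a cycle of Siegel disks, and shows that their postcritical sets are asymptotically the same.

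\textbf{Keywords.} \emph{Renormalization Core, Postcritical Set, Siegel Disk, Horn Map}

\textbf{Math Subject Classification 2020: Primary 37F25, Secondary 37F50.}
\end{abstract}

\section{Renormalization Core and Motivations}\label{intro}

An infinitely renormalizable polynomial $f_c(z)=z^2+c$ has two compact invariant sets that record its small scale dynamics. One is the {\bf postcritical set}
\[
P(c)=\overline{\{f_c^j(0): j\ge1\}}.
\]
The other is built from the little Julia sets. Let $k_1<k_2<\cdots$ be the periods of the simple renormalizations of $f_c$. Let $J_n$ be the little filled Julia set of period $k_n$ that contains $0$, and put $J_n(i)=f_c^i(J_n)$ for $i\in\bbZ/k_n\bbZ$. The following facts are standard \cite{McM94}.
\begin{itemize}
\item[(R1)] $J_n$ is a continuum with $J_n=-J_n$. The period $k_n$ divides $k_{n+1}$, and $J_{n+1}(i)\subset J_n(i)$.
\item[(R2)] If $i\ne0$ then $0\notin J_n(i)$, and $f_c:J_n(i)\to J_n(i+1)$ is a homeomorphism.
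\end{itemize}

\begin{definition*}[{\bf Renormalization Core}]
The renormalization core of $f_c$ and its critical component are
\[
\Rc(c)=\bigcap_{n}\ \bigcup_{i}J_n(i)\qquad\text{and}\qquad J_\infty(c)=\bigcap_n J_n .
\]
\end{definition*}

Any infinite set of levels $n$ gives the same two sets, and the definition applies equally to $z^d+c$. We always have $P(c)\subset\Rc(c)$. Moreover, every component of $\Rc(c)$ is a wandering continuum that meets $P(c)$. When the Julia set is locally connected such continua are points \cite{BL02}, and so $\Rc(c)=P(c)$.

In general, measures do not distinguish the two sets. Lim proved that $\Rc(c)\setminus P(c)$ always has zero area \cite{Lim26}. In the satellite case, Levin and Przytycki proved that it is null for every invariant probability measure \cite{LP25}. Lim then proposed the following \cite[\S1.4]{Lim26}.

\begin{conjecture*}[{\bf Lim}]
For every infinitely renormalizable unicritical polynomial, the renormalization core equals the postcritical set.
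\end{conjecture*}

We will show that this fails in degree two. Since $J_\infty(c)$ is symmetric about $0$, it is enough to find $c$ such that $J_\infty(c)\ne\{0\}$ and $f_c$ is injective on $P(c)$.

Parameters with $J_\infty(c)\ne\{0\}$ go back to Douady and Hubbard \cite{Mil00}, and were studied further by S{\o}rensen \cite{Sor00} and Levin \cite{Lev11}. One performs infinitely many satellite bifurcations, keeping each new cycle close to the preceding one. We use the same device. It gives no upper bound for $P(c)$, however. Each step takes place near a parabolic parameter, where the postcritical set can grow discontinuously, and the difficulty is to control this growth.

Our control rests on the work of Inou and Shishikura \cite{IS} and of Buff and Ch\'eritat \cite{BC12}. Passing from Siegel parameters to nearby satellite copies is a strategy of \cite{BC12}, where it produces infinitely renormalizable Julia sets of positive area. Also close to our subject are the study of satellite renormalization by Cheraghi and Shishikura \cite{CS15} and the hairy Cantor sets of Cheraghi and Pedramfar \cite{CP22}, which are intended as models for such postcritical sets. For indifferent fixed points of high type, convergence of iterates to the identity on the postcritical set is due to Avila and Cheraghi \cite{AC18}. The last three papers are not used in our proofs.

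\section{Main Results}\label{main}

We write $[a_1,a_2,\ldots]=1/(a_1+1/(a_2+\cdots))$. Fix an integer $N\ge2$, large enough for the Inou--Shishikura Theorem in Section \ref{horn} and the Buff--Ch\'eritat Theorem in Section \ref{satellite}. Let $\Sc$ consist of the irrationals $[a_1,a_2,\ldots]$ whose entries are bounded and at least $N$. The closed $\varepsilon$-neighborhood of a set $X$ is denoted by $X^\varepsilon$.

Given a hyperbolic component $H$ of the Mandelbrot set $\M$, let $c_H(\theta)\in\partial H$ be the parameter at which the multiplier map of $H$ takes the value $e^{2\pi i\theta}$. We denote the main cardioid by $\heartsuit$, and the satellite component attached to it at $c_\heartsuit(p/q)$ by $H_{p/q}$.

The first result transfers information from the main cardioid to its satellites.

\begin{main-theorem}\label{exchange}
Let $p/q=[a_1,\ldots,a_k]$, with $k\ge2$ even, and let $\eta\in\Sc$. For $n\ge1$ put
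\[
b_n=c_\heartsuit\big([a_1,\ldots,a_k,n+\eta]\big)\qquad\text{and}\qquad
b_n'=c_{H_{p/q}}\Big(\frac1{n+\eta}\Big).
\]
Then the Hausdorff distance between $P(b_n)$ and $P(b_n')$ tends to zero as $n\to\infty$.
\end{main-theorem}

We call $c=c_H(\theta)$ a {\bf Siegel parameter} if $\theta\in\Sc$. Then $f_c$ has a cycle of Siegel disks, exactly one of which has $0$ on its boundary (Lemma \ref{siegel}). Let $a(c)$ be the center of that disk, and let $Z(c)$ be the union of the closures of all the disks in the cycle. Theorem \ref{exchange} lets us increase the period while keeping both under control.

\begin{main-theorem}\label{approximation}
Let $c\in\partial H$ be a Siegel parameter and let $\varepsilon>0$. Then infinitely many satellite components attached to $H$ have on their boundary a Siegel parameter $c'$ with
\[
|c'-c|<\varepsilon,\qquad |a(c')-a(c)|<\varepsilon,\qquad Z(c')\subset Z(c)^\varepsilon .
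\]
\end{main-theorem}

Repeated use of Theorem \ref{approximation} gives the counterexamples.

\begin{main-theorem}\label{counterexample}
Every open set that meets $\partial\M$ contains uncountably many infinitely renormalizable parameters $c$ with the following properties:

(i) there are integers $m_n\to\infty$ such that $f_c^{m_n}\to{\rm id}$ uniformly on $P(c)$, and $f_c:P(c)\to P(c)$ is a homeomorphism;

(ii) $J_\infty(c)$ is a non-degenerate continuum that is not contained in $P(c)$;

(iii) $P(c)$ is nowhere dense in $\Rc(c)$.

\noindent In particular, Lim's conjecture is false.
\end{main-theorem}

\begin{rem}
For these parameters $\Rc(c)\setminus P(c)$ is open and dense in the core, although it is negligible in both of the senses recalled in Section \ref{intro}. We treat degree two only, since the theorem of Buff and Ch\'eritat that we use concerns that degree.
\end{rem}

Section \ref{horn} proves that the critical orbit of a horn map is stable under suitable perturbations. Sections \ref{proof-exchange} and \ref{satellite} prove Theorems \ref{exchange} and \ref{approximation}. The examples of Theorem \ref{counterexample} are built in Section \ref{examples}.

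\section{The Stability Lemma for Horn Maps}\label{horn}

In this section we fix $\eta\in\Sc$ and a reduced fraction $p/q$. Let $f=f_{c_\heartsuit(p/q)}$, let $\alpha$ be its parabolic fixed point, and let $F=f^q$. Put
\[
Q(z)=z(1+z)^2,\qquad v=Q(-1/3)=-4/27 .
\]

We recall the definition of the horn map; see \cite{Sh98,Sh00}. Let $B$ be the component of the immediate basin of $\alpha$ that contains $0$. Let $\phi:B\to\bbC$ be an attracting Fatou coordinate, so that $\phi\circ F=\phi+1$. We choose its additive constant so that $\Pi=e^{2\pi i\phi}$ satisfies $\Pi(0)=v$.

In each repelling direction, the inverse of a repelling Fatou coordinate extends to an entire function $\psi$ with $\psi(w+1)=F(\psi(w))$. We take the direction for which $\psi$ maps some upper half-plane into $B$. Let $\widetilde\Dc$ be the component of $\psi^{-1}(B)$ containing that half-plane. It is invariant under $w\mapsto w\pm1$. The {\bf horn map} is defined on $\Dc=\{e^{2\pi iw}:w\in\widetilde\Dc\}\cup\{0\}$ by
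\[
h(e^{2\pi iw})=\Pi(\psi(w)),\qquad h(0)=0 .
\]
It is holomorphic, it vanishes only at $0$, and $h'(0)\neq0$. Precomposing $\psi$ with a translation, we arrange that
\[
h'(0)=e^{-2\pi i\eta}.
\]

We need the following results of \cite{IS}; see also the account in \cite{BC12}.

\begin{theorem*}[{\bf Inou--Shishikura}]
There is a bounded Jordan domain $V\supset\{0,-1/3\}$ such that the following hold when $N$ is large enough.

(a) For $z^2+1/4$, that is for $q=1$, there is a univalent map $\varphi$ from a neighborhood of $\overline V$ into $\Dc$ with $\varphi(0)=0$ and $h\circ\varphi=Q$.

(b) Let $\varphi$ be any univalent map on a neighborhood of $\overline V$ with $\varphi(0)=0$ and $\varphi'(0)=e^{\pm2\pi i\eta}$, where $\eta\in\Sc$. Then the whole orbit of $v$ under $Q\circ\varphi^{-1}:\varphi(V)\to\bbC$ is defined and lies in $\varphi(V)$.
\end{theorem*}

Part (a) carries over to every $p/q$. This is an instance of the known universality of horn maps \cite{Sh00,Che22}, and we include a proof.

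\begin{lemma}\label{model}
For every $p/q$ there is a univalent map $\varphi$ from a neighborhood of $\overline V$ into $\Dc$ with $\varphi(0)=0$ and $h\circ\varphi=Q$.
\end{lemma}

\begin{proof}
Mark the objects belonging to $z^2+1/4$ with the subscript $0$. By (a), it suffices to find a univalent $\sigma:\Dc_0\to\Dc$ with $\sigma(0)=0$ and $h\circ\sigma=h_0$.

The maps $F_0:B_0\to B_0$ and $F:B\to B$ have degree two, and both are conformally conjugate to the Blaschke product $(3z^2+1)/(z^2+3)$. Let $\Theta:B_0\to B$ be the resulting conjugacy. It fixes the critical point $0$, so we may assume that $\phi\circ\Theta=\phi_0$.

On a high upper half-plane, $E=\phi\circ\psi$ is univalent and asymptotic to a translation. Thus $\chi=\psi\circ E^{-1}$ is a branch of $\phi^{-1}$ on an upper half-plane, with $\chi(w+1)=F(\chi(w))$. Such a branch is unique. Indeed, $F$ eventually carries every compact subset of $B$ into a petal on which $\phi$ is injective, so any two such branches agree on an open set. It follows that on a high upper half-plane
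\begin{equation}\label{conj}
\Theta\circ\psi_0=\psi\circ\tilde\sigma,\qquad\text{where }\ \tilde\sigma=E^{-1}\circ E_0 .
\end{equation}

Consider the bounded holomorphic maps $u_l(w)=\Theta(\psi_0(w-l))$ on $\widetilde\Dc_0$. They omit $\alpha$, and by (\ref{conj}) they tend to $\alpha$ on a half-plane as $l\to\infty$. Hence $u_l\to\alpha$ locally uniformly on $\widetilde\Dc_0$. As $F\circ u_{l+1}=u_l$, each sequence $(u_l(w))_l$ is a backward orbit that converges to $\alpha$ along a repelling direction. This direction is locally constant in $w$, so it is always the one chosen for $\psi$.

Let $\psi^{-1}$ denote the repelling Fatou coordinate in this direction. Then the formula $\tilde\sigma(w)=\psi^{-1}(u_l(w))+l$, with $l$ large, extends $\tilde\sigma$ to a holomorphic map $\widetilde\Dc_0\to\widetilde\Dc$. The extension commutes with $w\mapsto w+1$ and satisfies $\Theta\circ\psi_0=\psi\circ\tilde\sigma$. If $\tilde\sigma(w)=\tilde\sigma(w')$ then $\psi_0(w-l)=\psi_0(w'-l)$ for all $l$, whence $w=w'$. So $\tilde\sigma$ descends under $w\mapsto e^{2\pi iw}$ to the required map $\sigma$.
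\end{proof}

The next lemma gives convergence of entire critical orbits, uniformly in time. The point is that (b) holds throughout a complex ball of maps $\varphi$, so that the Schwarz lemma applies.

\begin{lemma}[{\bf Stability Lemma}]\label{stability}
Let $g_n$ be holomorphic maps, eventually defined on each compact subset of $\Dc$, that converge to $h$ locally uniformly. Assume that $g_n(0)=0$, that $g_n'(0)=h'(0)$, and that every critical value of $g_n$ equals $v$. Then the orbit of $v$ under $h$ lies in a compact subset of $\Dc\setminus\{0\}$. For large $n$ the orbit of $v$ under $g_n$ is defined for all time, and
\[
\lim_{n\to\infty}\ \sup_{j\ge0}\,\big|g_n^j(v)-h^j(v)\big|=0 .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be given by Lemma \ref{model}. Since $\varphi'(0)=e^{2\pi i\eta}$, part (b) shows that the $h$-orbit of $v$ lies in the compact set $\varphi(\overline V)\subset\Dc$. By Siegel's theorem, $0$ has arbitrarily small neighborhoods $W$ that $h$ maps bijectively onto themselves. As $h$ vanishes only at $0$, for small $W$ we have $h^{-1}(W)\cap\varphi(\overline V)=W$ and $v\notin W$. So the orbit avoids $W$, which proves the first assertion.

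Choose Jordan domains $V\Subset V_1\Subset V_2$ such that $\varphi$ is univalent near $\overline{V_2}$. The other critical point $-1$ of $Q$ is a zero of $Q$, so it is not in $\overline{V_2}$.

{\bf Claim}. For large $n$ there are holomorphic maps $\varphi_n$ on $V_2$ with $g_n\circ\varphi_n=Q$ and $\varphi_n\to\varphi$ uniformly.

Near a point $z\ne-1/3$ of $\overline{V_2}$, put $\varphi_n=g_n^{-1}\circ Q$, using the local inverse of $g_n$ near $\varphi(z)$. Near $\varphi(-1/3)$ the map $g_n$ has exactly one critical point, which is simple and has value $v$. On a fixed neighborhood of $\varphi(-1/3)$ we can therefore write $h=v+s^2$ and $g_n=v+s_n^2$, where $s,s_n$ are univalent and $s_n\to s$. Near $-1/3$ we put $\varphi_n=s_n^{-1}\circ s\circ\varphi$. Now cover $\overline{V_2}$ by finitely many round disks carrying such local solutions. Away from $-1/3$ a solution close to $\varphi$ is unique, so for large $n$ they agree on the overlaps. This proves the claim.

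The same uniqueness gives $\varphi_n(0)=0$, and then $\varphi_n'(0)=\varphi'(0)$. Choose $\rho>0$ such that every holomorphic map within $\rho$ of $\varphi$ on $V_2$ is univalent on $V_1$. Choose $T_n\to\infty$ with $T_n\sup_{V_2}|\varphi_n-\varphi|\le\rho$. Fix $n$ with $T_n>1$, and consider
\[
\varphi_{n,t}=\varphi+t(\varphi_n-\varphi),\qquad t\in\bbC,\ |t|<T_n .
\]
Each of these maps satisfies the hypotheses of (b). So the points
\[
\zeta_j(t)=\big(Q\circ\varphi_{n,t}^{-1}\big)^j(v)
\]
are defined for all $j\ge0$ and lie in $\varphi_{n,t}(V)$. By induction and the implicit function theorem, each $\zeta_j$ is holomorphic in $t$. Moreover $|\zeta_j|\le C:=\max_{\overline V}|Q|$. The Schwarz lemma gives
\[
|g_n^j(v)-h^j(v)|=|\zeta_j(1)-\zeta_j(0)|\le 2C/T_n
\]
for every $j$.
\end{proof}

\section{On Two Perturbations of a Parabolic Map}\label{proof-exchange}

We prove Theorem \ref{exchange}, keeping the notation of Section \ref{horn}.

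Let $f_n$ be quadratic polynomials converging to $f$. The point $\alpha$ splits into a fixed point, of multiplier $e^{2\pi i(p/q+\delta_n)}$ with $\delta_n\to0$, and a cycle of period $q$. The multiplier of this cycle is $e^{2\pi i\delta_n'}$, where
\begin{equation}\label{multipliers}
\delta_n'=-q^2\delta_n+O(\delta_n^2).
\end{equation}
We use the theory of perturbed Fatou coordinates, due to Douady, Lavaurs and Shishikura, in the following form. See \cite{Do94,Sh00} and, for several petals, \cite{Sh98,Oud99,Che01}.

\begin{theorem*}[{\bf Parabolic Implosion}]
Assume that the numbers ${\rm Re}\,\delta_n$ are non-zero and of one sign, and that ${\rm Im}\,\delta_n=o({\rm Re}\,\delta_n)$. Then there are constants $t_n\in\bbC^*$ and holomorphic maps $\Pi_n,\psi_n,h_n$ with the following properties.
\begin{itemize}
\item[(I1)] The maps $\Pi_n,\psi_n,h_n$ are eventually defined on each compact subset of $B,\bbC,\Dc$ respectively, and converge there uniformly to $\Pi,\psi,h$. They satisfy
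\[
\psi_n(w+1)=f_n^q(\psi_n(w)),\qquad h_n(e^{2\pi iw})=\Pi_n(\psi_n(w)),\qquad h_n(0)=0 .
\]
Every critical value of $h_n$ equals $\Pi_n(0)$.
\item[(I2)] Let $X\subset B$ and $Y\subset\bbC$ be compact and let $\varepsilon>0$. For every large enough integer $L$, the following holds for all large $n$. If $z\in X$, $w\in Y$ and $t_n\Pi_n(z)=e^{2\pi iw}$, then there is $m>qL$ such that
\[
f_n^m(z)=\psi_n(w-L)\qquad\text{and}\qquad |f_n^l(z)-\alpha|<\varepsilon\quad(qL\le l\le m).
\]
\item[(I3)] The coordinate $e^{2\pi iw}$ identifies $\bbC^*$ with the quotient of a fundamental crescent by $f_n^q$. The end $0$ corresponds to a tip $x_n$ of the crescent, which is the fixed point if ${\rm Re}\,\delta_n>0$ and a point of the $q$-cycle if ${\rm Re}\,\delta_n<0$. Near $0$, the map $t_nh_n$ is induced by the first return of $f_n$ to the crescent.
\end{itemize}
\end{theorem*}

This applies to both sequences in Theorem \ref{exchange}. For $b_n$ we have $\delta_n>0$, because $k$ is even. For $b_n'$ we have $\delta_n'=1/(n+\eta)$, so (\ref{multipliers}) gives $\delta_n\sim-1/(q^2n)$. In each case $x_n$ is therefore the center of a Siegel disk. The two return maps turn out to have the same multiplier.

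\begin{lemma}\label{phase}
For $f_n=f_{b_n}$, and also for $f_n=f_{b_n'}$, we have $t_nh_n'(0)=e^{-2\pi i\eta}$.
\end{lemma}

\begin{proof}
Write a linearizing coordinate at $x_n$ as $e^{2\pi iu}$. Then $f_n^q$ acts by $u\mapsto u+\beta$ for a small $\beta>0$, and $e^{2\pi iu/\beta}$ is a local coordinate at the end $0$ of the quotient. By (I3), we may compute the multiplier in this coordinate.

For $b_n'$ we have $\beta=1/(n+\eta)$. The first return takes place after one turn about $x_n$, and is $u\mapsto u-1$ modulo $\beta$. Its multiplier is $e^{-2\pi i/\beta}=e^{-2\pi i\eta}$.

For $b_n$, the map $f_n$ itself acts by $u\mapsto u+\theta_n$ modulo $1$, where $\theta_n=[a_1,\ldots,a_k,n+\eta]$. Here $\beta=q\theta_n-p$. Let $p'/q'=[a_1,\ldots,a_{k-1}]$ and $\beta'=p'-q'\theta_n$. The first return of this rotation to an interval of length $\beta$ is $u\mapsto u-\beta'$ modulo $\beta$. Since $\beta'/\beta=n+\eta$, the multiplier is again $e^{-2\pi i\eta}$.
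\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{exchange}}]
Let $(f_n)$ be either of the two sequences. By Lemma \ref{phase} and the normalization of $h$, we have $t_n\to1$. Hence $r_n=v/(t_n\Pi_n(0))$ tends to $1$. Replace $\Pi_n$, $\psi_n(w)$ and $h_n(\zeta)$ by
\[
r_nt_n\Pi_n,\qquad \psi_n\Big(w-\frac{\log r_n}{2\pi i}\Big),\qquad r_nt_nh_n(\zeta/r_n).
\]
Then (I1) and (I2) hold with $t_n=1$, and in addition $\Pi_n(0)=v$ and $h_n'(0)=h'(0)$. So Lemma \ref{stability} applies to $g_n=h_n$.

Choose $w_j$ with $e^{2\pi iw_j}=h^j(v)$ and $0\le{\rm Re}\,w_j<1$. By Lemma \ref{stability} these points lie in a compact subset of $\widetilde\Dc$, and there are points $w_{n,j}$ with
\[
e^{2\pi iw_{n,j}}=h_n^j(v),\qquad \sup_j|w_{n,j}-w_j|\to0 .
\]
Put $z_0=z_{n,0}=0$, $z_{j+1}=\psi(w_j)$ and $z_{n,j+1}=\psi_n(w_{n,j})$. Then $\sup_j|z_{n,j}-z_j|\to0$. For large $n$, all the $z_{n,j}$ lie in one compact set $X\subset B$, and all the $w_{n,j}$ lie in one compact set $Y$. By (I1) we have $\Pi_n(z_{n,j})=e^{2\pi iw_{n,j}}$ for every $j\ge0$.

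Given $\varepsilon>0$, fix an integer $L$ for which (I2) holds for both sequences. For large $n$ and every $j$, the $f_n$-orbit of $z_{n,j}$ reaches $\psi_n(w_{n,j}-L)$, and $qL$ steps later it reaches $z_{n,j+1}$. Thus the whole critical orbit is a concatenation of blocks, indexed by $j\ge0$. The $j$-th block has three parts:
\begin{itemize}
\item[(1)] the points $f_n^l(z_{n,j})$ with $0\le l\le qL$;
\item[(2)] a non-empty string of points within $\varepsilon$ of $\alpha$;
\item[(3)] the points $f_n^l(\psi_n(w_{n,j}-L))$ with $0\le l\le qL$.
\end{itemize}
As $L$ is fixed, the points in (1) and (3) converge uniformly in $j$ and $l$. For large $n$, the critical orbit of $f_n$ is therefore within Hausdorff distance $\varepsilon$ of
\[
\{\alpha\}\cup\big\{f^l(z_j),\ f^l(\psi(w_j-L)):\ j\ge0,\ 0\le l\le qL\big\}.
\]
This set is the same for the two sequences. The argument also applies with the initial points $z_{n,0}$ and $z_0$ left out. Hence $P(b_n)$ and $P(b_n')$ are within Hausdorff distance $2\varepsilon$ of each other for large $n$.
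\end{proof}

\section{The Satellite Approximation}\label{satellite}

We prove Theorem \ref{approximation}, first on the main cardioid and then in general by tuning.

Let $K(b)$ be the filled Julia set of $f_b$. We need two standard facts on tuning \cite{DH85,Hai00}. Let $H$ be a hyperbolic component of period $k$.
\begin{itemize}
\item[(T1)] There is a homeomorphism $\tau_H$ of $\M$ onto a subset $\M_H\subset\M$, with $\tau_H(\heartsuit)=H$. It sends each hyperbolic component $G$ to a hyperbolic component $G'$ of $k$ times the period. We have $\tau_H(c_G(\theta))=c_{G'}(\theta)$ and $\tau_H(\M_G)=\M_{G'}$. The satellites attached to $H$ are the components $\tau_H(H_{p/q})$. Their copies of $\M$ are pairwise disjoint and avoid the root $\tau_H(1/4)$.
\item[(T2)] If $b\in\M\setminus\{1/4\}$ and $c=\tau_H(b)$, then $f_c^k$ has a quadratic-like restriction about $0$ that is hybrid equivalent to $f_b$. Denote its filled Julia set by $J_H(c)$. Suppose that $b_j\to b$ in $\M$, and put $c_j=\tau_H(b_j)$. Along a subsequence there are quasiconformal embeddings $\xi_j\to\xi$, converging uniformly on a neighborhood of $K(b)$, such that $\xi_j$ conjugates $f_{b_j}|K(b_j)$ to $f_{c_j}^k|J_H(c_j)$ and $\xi$ conjugates $f_b|K(b)$ to $f_c^k|J_H(c)$.
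\end{itemize}
For $H=\heartsuit$ all these maps are the identity. For $k\ge2$ the restriction in (T2) is a simple renormalization.

\begin{lemma}\label{siegel}
Let $c=c_H(\theta)$ be a Siegel parameter. The Siegel disks in its cycle are Jordan domains with disjoint closures, and $0\in P(c)=\partial Z(c)$. Moreover, some sequence of iterates $f_c^{m}$, with $m\to\infty$, converges to the identity uniformly on $Z(c)$.
\end{lemma}

\begin{proof}
For $H=\heartsuit$ we use the theorem of Douady, Ghys, Herman and \'Swi\k{a}tek \cite{Do87}. It says that the Siegel disk is a quasidisk with $0$ on its boundary. So $f_c$ is conjugate to an irrational rotation on the closed disk, and the lemma follows.

In general, (T2) shows that $f_c^k$ is conjugate to an irrational rotation on the closure of each of the $k$ disks, and that one of the boundary curves contains $0$. If two of these curves met, they would coincide by minimality of the rotation. They would then bound the same disk. The remaining assertions follow at once.
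\end{proof}

The last ingredient is the upper semicontinuity theorem of \cite{BC12}.

\begin{theorem*}[{\bf Buff--Ch\'eritat}]
Let $N$ be large enough. For every $\theta\in\Sc$ and every neighborhood $U$ of $Z(c_\heartsuit(\theta))$, we have $P(c_\heartsuit(\theta'))\subset U$ for all $\theta'\in\Sc$ close enough to $\theta$.
\end{theorem*}

No common bound on the entries of the numbers $\theta'$ is required here.

\begin{proof}[{\bf Proof for Theorem \ref{approximation}}]
Write $c=c_H(\theta)$ with $\theta=[a_1,a_2,\ldots]\in\Sc$, and let $b=c_\heartsuit(\theta)$.

Fix $j\ge1$. Since $Z(b)$ is a closed Jordan domain, there are Jordan domains $U',U$ with
\[
Z(b)\subset U'\Subset U\subset Z(b)^{1/j}.
\]
Take a large even $l\ge j$ and put $p/q=[a_1,\ldots,a_l]$. We may assume that $c_\heartsuit(p/q)$ is at distance less than $1/j$ from $b$, and that its parabolic fixed point is at distance less than $1/j$ from $a(b)$.

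Let $\eta=[N,N,\ldots]$, and let $b_n,b_n'$ be as in Theorem \ref{exchange}. For every $n\ge N$, the number $[a_1,\ldots,a_l,n+\eta]$ lies in $\Sc$ and is within $2/q^2$ of $\theta$. By the Buff--Ch\'eritat Theorem, if $l$ is large enough then $P(b_n)\subset U'$ for all $n\ge N$. We now keep $l$ fixed.

By Theorem \ref{exchange}, $P(b_n')\subset U$ for large $n$. As $1/(n+\eta)=[n,N,N,\ldots]\in\Sc$, the point $b_n'$ is a Siegel parameter. The boundaries of its Siegel disks lie in the Jordan domain $U$, and so $Z(b_n')\subset U$. As $n\to\infty$, the parameter $b_n'$ tends to $c_\heartsuit(p/q)$ and its indifferent cycle tends to the parabolic fixed point. Taking $n$ large, we obtain a Siegel parameter $e_j=b_n'\in\partial H_{p/q}$ with
\begin{equation}\label{cardioid}
|e_j-b|<1/j,\qquad |a(e_j)-a(b)|<1/j,\qquad Z(e_j)\subset Z(b)^{1/j}.
\end{equation}
The period $q$ tends to infinity with $j$.

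Now put $c_j=\tau_H(e_j)$. By (T1) these are Siegel parameters on satellites of $H$, their periods tend to infinity, and $c_j\to c$. Pass to a subsequence with $\xi_j\to\xi$ as in (T2). These conjugacies fix $0$, and send Siegel disks to Siegel disks and centers to centers. Thus
\[
a(c_j)=\xi_j(a(e_j))\longrightarrow\xi(a(b))=a(c).
\]
Moreover, if $k$ is the period of $H$ then
\[
Z(c_j)=\bigcup_{i=0}^{k-1}f_{c_j}^i\big(\xi_j(Z(e_j))\big),\qquad
Z(c)=\bigcup_{i=0}^{k-1}f_{c}^i\big(\xi(Z(b))\big).
\]
Since $k$ is fixed, (\ref{cardioid}) gives $Z(c_j)\subset Z(c)^\varepsilon$ for large $j$. So every $c_j$ with $j$ large has the required properties.
\end{proof}

\section{Examples}\label{examples}

We now construct the parameters of Theorem \ref{counterexample}.

\begin{proof}[{\bf Proof for Theorem \ref{counterexample}}]
Let $\Omega$ be an open set meeting $\partial\M$. It contains a small copy of $\M$ \cite{DH85,McM00}, and hence a Siegel parameter $c_0\in\partial H_0$. Note that $a(c_0)\ne0$. Fix $0<\varepsilon<|a(c_0)|$ so that the closed disk of radius $\varepsilon$ about $c_0$ lies in $\Omega$, and put $\varepsilon_{-1}=\varepsilon$.

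Suppose that a Siegel parameter $c_n\in\partial H_n$ has been chosen. By Lemma \ref{siegel}, there is $m_n>n$ such that $|f_{c_n}^{m_n}(z)-z|<2^{-n}$ on $Z(c_n)$. Choose $0<\varepsilon_n\le\varepsilon_{n-1}/2$ so small that the following hold whenever $|c-c_n|\le2\varepsilon_n$:
\begin{itemize}
\item[(A)] $|f_c^{m_n}(z)-z|<2^{-n}$ for all $z\in Z(c_n)^{2\varepsilon_n}$;
\item[(B)] if $c\in\M_{H_n}$, then $c$ is not the root of $H_n$, and $J_{H_n}(c)$ has a point within $2^{-n}$ of $a(c_n)$.
\end{itemize}
Condition (A) holds for small $\varepsilon_n$ by continuity. Condition (B) follows from (T2), applied to the fixed point that continues the Siegel center. By Theorem \ref{approximation}, we can then choose a satellite $H_{n+1}$ of $H_n$ and a Siegel parameter $c_{n+1}\in\partial H_{n+1}$ with
\[
|c_{n+1}-c_n|<\varepsilon_n,\qquad |a(c_{n+1})-a(c_n)|<\varepsilon_n,\qquad Z(c_{n+1})\subset Z(c_n)^{\varepsilon_n}.
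\]

Since $\sum_{l\ge n}\varepsilon_l\le2\varepsilon_n$, the limits $c=\lim c_n$ and $a=\lim a(c_n)$ exist, and
\[
|c-c_n|\le2\varepsilon_n,\qquad |a-a(c_0)|\le\varepsilon .
\]
In particular $c\in\Omega$ and $a\ne0$. The compact sets $\M_{H_n}$ decrease, so $c$ belongs to all of them. By (B) it is never the root. Hence $f_c$ is infinitely renormalizable, with little Julia sets $J_n=J_{H_n}(c)$ of periods $k_n\to\infty$. At each step we could have used at least two satellites, whose copies of $\M$ are disjoint. So the construction gives uncountably many parameters. It remains to check (i)--(iii).

{\bf Property (i)}. For $l\ge n$ and $j\ge0$ we have $f_{c_l}^j(0)\in Z(c_l)\subset Z(c_n)^{2\varepsilon_n}$. Letting $l\to\infty$ with $j$ fixed, we obtain
\begin{equation}\label{trap}
\{0\}\cup P(c)\subset Z(c_n)^{2\varepsilon_n}\qquad(n\ge0).
\end{equation}
By (A), $f_c^{m_n}\to{\rm id}$ uniformly on $\{0\}\cup P(c)$. In particular $0\in P(c)$. If $z,z'\in P(c)$ and $f_c(z)=f_c(z')$, then
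\[
z=\lim f_c^{m_n}(z)=\lim f_c^{m_n}(z')=z'.
\]
Also, each $z\in P(c)$ is a limit of points of the compact set $f_c(P(c))$. Thus $f_c:P(c)\to P(c)$ is a homeomorphism.

{\bf Property (ii)}. By (B), the distance from $a$ to $J_n$ tends to zero. The continua $J_n$ decrease, so $J_\infty(c)$ is a continuum containing both $0$ and $a$. By (R1) it is symmetric about $0$. Since $f_c(z)=f_c(-z)$, property (i) shows that
\begin{equation}\label{half}
\text{for each $z\in J_\infty(c)\setminus\{0\}$, at least one of $z,-z$ lies in $J_\infty(c)\setminus P(c)$.}
\end{equation}

{\bf Property (iii)}. Let $Y$ be the closure of $\Rc(c)\setminus P(c)$. We must show that $P(c)\subset Y$. The point $0$ is not isolated in the continuum $J_\infty(c)$. By (\ref{half}), it is a limit of points of $J_\infty(c)\setminus P(c)$.

For $j\ge1$ let $y_j$ be the unique point of $P(c)$ with $f_c^j(y_j)=0$, and put
\[
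C_j=\bigcap_{n:\,k_n>j}J_n(-j)\ \subset\ \Rc(c).
\]
By (R2), $y_j\in C_j$. By (R1), (R2) and compactness, $f_c^j:C_j\to J_\infty(c)$ is a homeomorphism. Its inverse sends $0$ to $y_j$. As $P(c)$ is forward invariant, this inverse sends $J_\infty(c)\setminus P(c)$ into $\Rc(c)\setminus P(c)$. Hence $y_j\in Y$.

Finally, fix $i\ge1$. For large $n$ we have $f_c^{m_n}(y_{m_n-i})=f_c^i(0)$. By (i), it follows that $y_{m_n-i}\to f_c^i(0)$. So $Y$ contains the critical orbit, and therefore contains $P(c)$.
\end{proof}

The construction also locates a part of the core that stays away from the postcritical set.

\begin{exam}
Start from $c_0=c_\heartsuit([N,N,\ldots])$. Let $\Delta$ be its Siegel disk and $\alpha$ the center of $\Delta$. The other preimage of $\Delta$ is $-\Delta$, so $\rho={\rm dist}(-\alpha,\Delta)$ is positive. For every small $\varepsilon>0$, the proof gives an infinitely satellite renormalizable parameter $c$ with $|c-c_0|\le\varepsilon$. By (\ref{trap}) we have $P(c)\subset\Delta^\varepsilon$. On the other hand, $J_\infty(c)$ contains the point $-a$, which is within $\varepsilon$ of $-\alpha$. So the Hausdorff distance between $\Rc(c)$ and $P(c)$ is at least $\rho-2\varepsilon$.
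\end{exam}

Local connectedness of the Julia set implies $\Rc(c)=P(c)$. We do not know whether the converse holds.

\begin{que}
If the renormalization core of an infinitely renormalizable unicritical polynomial equals its postcritical set, must its Julia set be locally connected?
\end{que}

\end{document}
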